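\documentclass[12pt]{amsart}
\usepackage{amssymb}

\def\CC{{\mathbf C}}
\def\PP{{\mathbf P}}
\def\RR{{\mathbf R}}
\def\ZZ{{\mathbf Z}}
\def\KK{{\mathbf K}}
\def\EE{{\mathbf E}}
\def\E{{\mathcal E}}
\def\vt{\vartheta}
\def\ttau{{\tilde\tau}}
\def\sgn{\operatorname{sgn}}
\def\erf{\operatorname{erf}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\begin{document}

\title{An exact series for the Donaldson invariants of $\CC\PP^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
Let $M_n$, $n\ge2$, be the moduli space of semistable rank-2 sheaves on
$P=\CC\PP^2$ with $c_1=0$ and $c_2=n$, and let $f_n$ be the Barth map,
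which sends a sheaf to its curve of jumping lines. The Donaldson
invariant $q_{4n-3}$ is the top self-intersection number of
$f_n^*\mathcal O(1)$ on $M_n$. For $n\ge4$ it is the degree of the image
of $f_n$, by a theorem of Le Potier and Tikhomirov \cite{LT}.

Ellingsrud, Le Potier and Str{\o}mme \cite{ELS} added $q_{17}=2540$ and
$q_{21}=233208$ to the earlier values $q_5=1$, $q_9=3$ and $q_{13}=54$.
Ellingsrud and G\"ottsche \cite{EG} reached all degrees below 50.
G\"ottsche \cite{G} then wrote every Donaldson invariant of $P$ as the
constant term of a series built from modular forms and an indefinite
theta function, and this was made unconditional in \cite{GNY}. Moore and
Witten \cite{MW} found a second description, proved in \cite{MO,GMO}.
These formulas determine each $q_d$, but through a pole whose order grows
with $d$, and they do not show how large $q_d$ is. The growth of
Donaldson invariants for $b_+=1$ was studied experimentally by Korpas,
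Manschot, Moore and Nidaiev \cite{KMMN}.

We give a convergent series for all the $q_{4n-3}$ which, like
Rademacher's series for the partition function, is also an asymptotic
expansion. Put $\varphi=\sum_{j\in\ZZ}(-1)^jx^{j^2}$,
$\psi=\sum_{j\ge0}x^{j(j+1)/2}$, and
\[
A=\varphi^{-2}=1+4x+\cdots,\qquad
V=A^2(1+8x\psi'/\psi)=1+16x+\cdots.
\]
For real $\lambda$, the truncated Gaussian moment
\[
G_d(\lambda)=\frac1{\sqrt{2\pi V}}\int_0^\infty
 t^d\,e^{-(t+\lambda A)^2/2V}\,dt
\]
is a holomorphic function of $x$ near $0$. Write $[x^m]$ for the
coefficient of $x^m$.

\begin{thm}\label{thm1}
For every $n\ge2$, with $d=4n-3$,
\[
q_d=2^{11}\sum_{k=0}^\infty\,[x^{k(k+3)/2}]\,A^3\psi^9\,G_d(2k+3),
\]
and the series converges absolutely. As $n\to\infty$,
\[
q_d=\bigl(1+O(d^2e^{-2\sqrt d})\bigr)\,
 \frac{2^{11}}{\sqrt{2\pi}}\int_0^\infty t^de^{-(t+3)^2/2}\,dt .
\]
In particular $q_d\sim 2^{21/2}e^{-9/4}\,(d/e)^{d/2}\,e^{-3\sqrt d}$.
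\end{thm}

This is a special case of two theorems on polarized rational surfaces.
Let $X$ be any smooth projective rational surface, $K$ its canonical
class, $H$ a real ample class with $H^2=1$, $c\in H^2(X,\ZZ)$, and $p$
the class of a point. Let $\Phi$ be the Donaldson invariant with first
Chern class $c$ and period point $H$, in the complex orientation, as in
\cite{EG,GNY}. If $H$ is on a wall, we take the mean of the values at
$H\pm h$ for small generic $h$. Thus $q_d=\Phi(H^d)$ for $X=P$ and $c=0$.
Throughout we assume
\begin{equation}\label{adm}
d+2r+c^2+3\equiv0\pmod 4,
\end{equation}
since otherwise $\Phi(H^dp^r)=0$. Put
$U=4\varphi(-x)^4/\varphi(x)^4-2=2+64x+\cdots$, and for a divisor class
$D$ put $m_D=D(D-K)/2$, $\lambda_D=(2D-K)H$ and
\[
t_D=2^{K^2+2}(-1)^{cD}\,[x^{m_D}]\,A^3\psi^{K^2}U^r\,G_d(\lambda_D).
\]
We count $D=0$ among the effective classes.

\begin{thm}\label{thm2}
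If $d\ge2r+4$, then
\[
\Phi(H^dp^r)=\sum_{D\ \mathrm{effective}}t_D,
\]
and the series converges absolutely. For $X=P$ the range is optimal: the
series diverges whenever $d<2r+4$.
\end{thm}

\begin{thm}\label{thm3}
Fix $X,H,c,r$ and $\Lambda>|KH|$. There is a constant $C$ such that, as
$d\to\infty$,
\[
\Phi(H^dp^r)=\sum_{D\ \mathrm{effective},\ \lambda_D<\Lambda}t_D
 +O\bigl(d^C(d/e)^{d/2}e^{-\Lambda\sqrt d}\bigr).
\]
In particular
$\Phi(H^dp^r)\sim2^{K^2+r+3/2}\,(d/e)^{d/2}\,e^{(KH)\sqrt d-(KH)^2/4}$.
\end{thm}

The proof has two parts. In section 1 we turn the wall-crossing formula
into an integral of completed indefinite theta functions, in which
$\bar\tau$ is replaced by a free variable $w$. This also shows that the
Donaldson series of $(X,H)$ is entire, as the experiments of \cite{KMMN}
suggested. In sections 2 and 3 we choose $w$ as a function of $\tau$. The
main point is to take for $w$ the zero of the completed contact term,
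which depends holomorphically on $\tau$.

Indefinite theta functions were brought into the subject by G\"ottsche
and Zagier \cite{GZ}. For period points on the boundary of the positive
cone, they already moved the computation to the cusp that we use. The
completion is due to Zwegers \cite{Z}, and was applied to Donaldson
theory in \cite{KM,KMMN}. The completed contact term comes from
\cite{MW}.

\begin{notation}
The lattice $L=H^2(X,\ZZ)$ has rank $b=10-K^2$. We put
$\|\xi\|^2=(\xi H)^2-\xi^2\ge0$ and abbreviate $W=2D-K$, so that
$8m_D=\lambda_D^2-\|W\|^2-K^2$. Hence only $O(\Lambda^b)$ classes have
$m_D\ge0$ and $|\lambda_D|\le\Lambda$. Jacobi's theta constants
$\vt_2,\vt_3,\vt_4$ have nome $e^{\pi i\tau}$. We write $\ttau=-1/\tau$,
$\tilde w=-1/w$ and $x=e^{2\pi i\ttau}$. The symbol $\partial^d$ is the
$d$-th derivative in $z$ at $z=0$. Square roots are principal, and
$\sgn0=0$.
\end{notation}

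\section{Completed theta functions}
Put
\[
a=\frac{-i}{\vt_2\vt_3},\qquad
T=\frac{2a^2}{\pi i}\,\frac{\vt_4'}{\vt_4}.
\]
The inversion and duplication formulas give
$\vt_4(\tau)=(-i\ttau)^{1/2}\vt_2(\ttau)$, where
$\vt_2(\ttau)=2x^{1/8}\psi$, and
\begin{equation}\label{inv}
A=\ttau a,\qquad \frac V2=T-\frac{ia^2}{\pi\tau},\qquad
U=\frac{\vt_2^4+\vt_3^4}{\vt_2^2\vt_3^2}.
\end{equation}
As $\Im\tau\to\infty$ we have $a\sim-\frac i2e^{-\pi i\tau/4}$,
$T\sim e^{\pi i\tau/2}$ and $U\sim\frac14e^{-\pi i\tau/2}$. The shift
$\tau\mapsto\tau+2$ sends $(a,T,U)$ to $(-ia,-T,-U)$.

For $w$ in the lower half plane, the numbers $s=\pi(\tau-w)/4i$ and
$\tilde s=\pi(\ttau-\tilde w)/4i$ have positive real part. By
\eqref{inv}, the \emph{completed contact term} has two expressions:
\begin{equation}\label{That}
\widehat T=T-\frac{a^2}{4s}=\frac V2-\frac{A^2}{4\tilde s}.
\end{equation}
We use the 1-forms
\[
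\nu=a^3\vt_4^{K^2}U^r\,d\tau,\qquad
\tilde\nu=A^3\vt_2(\ttau)^{K^2}U^r\,d\ttau=i(-i\ttau)^{b/2}\nu .
\]
Let $\gamma$ be the path from $\tau=-1+i$ to $\tau=1+i$ on which
$\Im\ttau=1/2$. Along it $x$ runs clockwise around $|x|=e^{-\pi}$. For
$f$ holomorphic near $x=0$ put
\[
\langle f\rangle_D=2^{K^2}(-1)^{cD}[x^{m_D}]\,A^3\psi^{K^2}U^rf .
\]
This vanishes if $m_D<0$. If $f$ is holomorphic in the unit disc, then
\begin{equation}\label{res}
\langle f\rangle_D=-(-1)^{cD}\int_\gamma e^{-\pi i\ttau W^2/4}f\,\tilde\nu .
\end{equation}

For $\lambda\in\RR$ and $\Re s>0$ let
\[
\E(\lambda,s,u)=\sgn\lambda-\erf\Bigl(\lambda\sqrt s-\frac u{2\sqrt s}\Bigr).
\]
This tends to $0$ as $s\to+\infty$, so differentiation in $s$ gives
\begin{equation}\label{Eint}
e^{-\lambda u}\E(\lambda,s,u)=\frac1{\sqrt\pi}\int_s^\infty
 \Bigl(\lambda+\frac u{2\sigma}\Bigr)
 e^{-\lambda^2\sigma-u^2/4\sigma}\,\frac{d\sigma}{\sqrt\sigma}.
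\end{equation}
The path lies in $\Re\sigma>0$ and may go to infinity in any direction
with positive real part.

\begin{defn}
For $v,v'\in L\otimes\CC$ let
\[
R(\tau,w,v,v')=\sum_{\xi\in c+2L}i^{\xi K}\,
 \E\bigl(\xi H,s,(v+v')H\bigr)\,e^{-\pi i\tau\xi^2/4-\xi v}.
\]
Let $\tilde R$ be the same sum over $\xi=W$, $D\in L$, with $(-1)^{cD}$
in place of $i^{\xi K}$. For $\alpha\in L\otimes\CC$ put
\[
\omega(\alpha)=e^{T\alpha^2}R(\tau,w,a\alpha,0)\,\nu,\qquad
\tilde\omega(\alpha)=e^{V\alpha^2/2}
 \tilde R(\ttau,\tilde w,A\alpha,0)\,\tilde\nu .
\]
\end{defn}

By \eqref{Eint}, the terms of $R$ and $\tilde R$ are bounded by
$\exp\frac\pi4\bigl((\xi H)^2\Im w-\|\xi\|^2\Im\tau\bigr)$ times a factor
of at most exponential growth in $\xi$, locally uniformly. So both series
are holomorphic for $\Im\tau>0>\Im w$ and all $v,v'$.

If $m_D\ge0$, then by Riemann--Roch exactly one of $D$ and $K-D$ is
effective. Put $\epsilon_D=1$ in the first case and $\epsilon_D=-1$ in
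the second, and let
\[
S(\alpha)=\sum_{m_D\ge0}(\epsilon_D-\sgn\lambda_D)\,
 \bigl\langle e^{V\alpha^2/2-AW\alpha}\bigr\rangle_D .
\]
Effective classes have $\lambda_D\ge-KH$. Hence only the finitely many
terms with $|\lambda_D|\le KH$ contribute, and $S=0$ for $X=P$.

\begin{prop}\label{key}
The form $\omega(\alpha)-\tilde\omega(\alpha)$ is holomorphic in $\tau$
and independent of $w$. For all $d,r\ge0$ satisfying \eqref{adm},
\[
\Phi(\alpha^dp^r)=\partial^d\Bigl(S(z\alpha)+
 \int_\gamma\bigl(\omega(z\alpha)-\tilde\omega(z\alpha)\bigr)\Bigr).
\]
\end{prop}

\begin{proof}
We use three known facts.

(a) For ample classes $H_\pm$ off the walls, the invariant at $H_+$ minus
that at $H_-$ is $\sum\delta_\xi$, over $\xi\in c+2L$ with
$\xi H_+>0>\xi H_-$, where
\[
\delta_\xi(\alpha^dp^r)=4\,i^{\xi K}\,\partial^d\!\int_\gamma
 e^{-\pi i\tau\xi^2/4+T\alpha^2z^2-a(\xi\alpha)z}\,\nu .
\]
This is the wall-crossing formula of \cite{G,GNY}. We have written the
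constant term appearing there as $\frac12\int_\gamma d\tau$, since by
\eqref{adm} the $d$-th derivative has period 2. The formula is proved in
\cite{GNY} for good walls, which are the only ones needed if $KH<0$. It
holds for all walls by \cite{Mo}, as explained in the introduction of
\cite{GNY}. Note that $\delta_\xi=0$ unless $\xi^2\ge-(d+2r+3)$.

(b) If $F$ is the fibre class of a ruling and $cF$ is odd, the invariant
of a given degree vanishes for polarizations close enough to $F$, because
the moduli space is empty; see \cite{EG,GZ}.

(c) For a blowup $\hat X$ with exceptional class $E$, and related
chambers, the invariants satisfy
$\Phi^X_c(\,\cdot\,)=\Phi^{\hat X}_c(\,\cdot\,)
=-\Phi^{\hat X}_{c+E}(E\,\cdot\,)$ \cite{EG}.

\emph{Step 1.} Suppose that $X$ has a ruling with $cF$ odd. Put
\[
\Theta(\tau,v)=\sum_{\xi\in c+2L}i^{\xi K}
 (\sgn\xi H-\sgn\xi F)\,e^{-\pi i\tau\xi^2/4-\xi v}.
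\]
By \eqref{adm} we have $\delta_{-\xi}=-\delta_\xi$, so (a) and (b) give
\begin{equation}\label{wall}
\Phi(\alpha^dp^r)=\partial^d\int_\gamma
 e^{T\alpha^2z^2}\,\Theta(\tau,az\alpha)\,\nu .
\end{equation}
The rest of this step transforms the right hand side, and uses about $H$
only that it is nef with $H^2=1$.

Define $\tilde\Theta$ like $\Theta$, summing over $\xi=W$ with the
coefficients $(-1)^{cD}(\sgn WH-\sgn(WF-1))$. Consider the open set
\begin{equation}\label{open}
|\Re vF|<\tfrac\pi2\Im\tau,\qquad 0<\Re(\ttau\,vF)<\pi\Im\ttau .
\end{equation}
There $\Theta(\tau,v)$ and $\tilde\Theta(\ttau,\ttau v)$ converge and are
holomorphic. The function
$Z(\tau,v)=\Theta(\tau,v)-R(\tau,\bar\tau,v,\bar v)$ and its analogue
$\tilde Z$ are the theta functions of Zwegers for the negative of the
intersection form and the vectors $H,F$. Their elliptic variable is
$v/\pi i$, and their characteristics are $(c/2,-K/2)$ and $(-K/2,-c/2)$.
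On \eqref{open}, the inversion formula \cite[prop.~2.7]{Z} reads
\[
Z(\tau,v)=j\,\tilde Z(\ttau,\ttau v),\qquad
j=i(-i\ttau)^{b/2}e^{i\ttau v^2/\pi}.
\]
In other words, the holomorphic function
\[
M=R(\tau,w,v,v')-j\,\tilde R(\ttau,\tilde w,\ttau v,\tilde wv')
\]
restricts on $w=\bar\tau$, $v'=\bar v$ to
$\Theta(\tau,v)-j\,\tilde\Theta(\ttau,\ttau v)$, which is holomorphic in
$(\tau,v)$. So the derivatives of $M$ in $w$ and $v'$ vanish on an open
part of a maximal totally real submanifold, and hence everywhere. We may
therefore take $v'=0$ and any $w$.

Now put $v=a\alpha$. By \eqref{inv},
$je^{T\alpha^2}\nu=e^{V\alpha^2/2}\tilde\nu$. Thus
$\omega-\tilde\omega=e^{T\alpha^2}M\nu$ is independent of $w$, and on
\eqref{open}
\[
e^{T\alpha^2}\Theta(\tau,a\alpha)\,\nu=\omega(\alpha)-\tilde\omega(\alpha)
 +e^{V\alpha^2/2}\tilde\Theta(\ttau,A\alpha)\,\tilde\nu .
\]
On $\gamma$ we have $|\varphi-1|<0.1$, so $\Re A>0$. Hence \eqref{open}
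holds along $\gamma$ for small real $\alpha$ with $\alpha F>0$. Since $F$
is nef and $KF=-2$, we have $\sgn(WF-1)=\epsilon_D$ whenever $m_D\ge0$.
By \eqref{res}, the last term therefore integrates to $S(\alpha)$. Both
sides of the integrated identity are holomorphic near $\alpha=0$, so it
holds there. With \eqref{wall} this proves the proposition in this case.

\emph{Step 2.} In general, blow up $X$ until it has a birational morphism
to $P$, and then blow up a general point. Let $E_1,\dots,E_m=E$ be the
total exceptional classes of the resulting surface $\hat X$. The lines
through the last point give a ruling with $FE=1$, so $\hat cF$ is odd for
$\hat c=c$ or for $\hat c=c+E$.

Suppose that $H$ is on no wall of $X$. Then (c) expresses $\Phi$ by
\eqref{wall} on $\hat X$, for a generic ample class near $H$. That class
may be replaced by $H$ itself. Indeed, the only relevant $\xi$ with
$\xi H=0$ are combinations of the $E_l$. They occur only if $c\in2L$, and
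then they contribute nothing, because $d$ is odd and $\xi\alpha=0$. By
taking means, we get the same expression when $H$ is on a wall.

It remains to compare $\omega,\tilde\omega,S$ on $\hat X$ and on $X$. We
have $K_{\hat X}^2=K^2-m$, and the lattice sums factor. This is true of
$S$ too: if $\hat D$ has image $D$ and $m_{\hat D}\ge0$, then $m_D\ge0$
and $\epsilon_{\hat D}=\epsilon_D$. An $E_l$ not occurring in $\hat c$
gives a factor $\vt_4(\tau)$ in $\omega$, and a factor $\vt_2(\ttau)$ in
$\tilde\omega$ and $S$. If $\hat c=c+E$, we must differentiate in the
direction $E$. By Jacobi's identity, $E$ then gives the factors
\[
\begin{aligned}
a\sum_{l\ \mathrm{odd}}l\,i^{-l}e^{\pi i\tau l^2/4}&=-\vt_4(\tau),\\
A\sum_{l\in\ZZ}(-1)^l(2l-1)\,x^{(2l-1)^2/8}&=-\vt_2(\ttau).
\end{aligned}
\]
These factors cancel the change in $K^2$ and the sign in (c). So both
assertions descend to $X$.
\end{proof}

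\begin{cor}
The series $\Phi(e^{\alpha+tp})$ is an entire function of $(\alpha,t)$.
\end{cor}

\begin{proof}
Fix $w$, and replace $U^r$ by $e^{tU}$ in
$S(\alpha)+\int_\gamma(\omega-\tilde\omega)$. The result is entire, and
$\Phi(e^{\alpha+tp})$ is the part of its Taylor series selected by
\eqref{adm}.
\end{proof}

From now on $\alpha=H$. Write $d=2N+\iota$ with $\iota\in\{0,1\}$. By
\eqref{Eint}, the function
$e_d(\lambda,s;a,T)=\partial^d\,e^{Tz^2-a\lambda z}\E(\lambda,s,az)$
equals
\begin{equation}\label{ed}
\frac{d!}{N!\sqrt\pi}\int_s^\infty\lambda^{1-\iota}
 \Bigl(\frac a{2\sigma}\Bigr)^{\iota}
 \Bigl(T-\frac{a^2}{4\sigma}\Bigr)^Ne^{-\lambda^2\sigma}
 \frac{d\sigma}{\sqrt\sigma}.
\end{equation}
Put $S_d=\partial^dS(zH)$ and
\[
\begin{aligned}
\omega_\xi(s)&=i^{\xi K}e^{-\pi i\tau\xi^2/4}\,e_d(\xi H,s;a,T)\,\nu,\\
\tilde\omega_D(\tilde s)&=(-1)^{cD}e^{-\pi i\ttau W^2/4}\,
 e_d(\lambda_D,\tilde s;A,V/2)\,\tilde\nu .
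\end{aligned}
\]
Then proposition~\ref{key} says that
\begin{equation}\label{master}
\Phi(H^dp^r)=S_d+\int_{-1+i}^{1+i}\Bigl(\sum_{\xi\in c+2L}\omega_\xi(s)
 -\sum_{D\in L}\tilde\omega_D(\tilde s)\Bigr).
\end{equation}
Here the path in the upper half plane is arbitrary, and $w$ may be chosen
separately at each of its points.

\section{The case $d\ge2r+4$}
By \eqref{That}, $\widehat T$ vanishes for $w=\rho$, or equivalently for
$\tilde s=s_*$, where
\[
\rho=\tau+\frac{\vt_4}{2\vt_4'},\qquad s_*=\frac{A^2}{2V}.
\]
Note that $\rho(\tau+2)=\rho(\tau)+2$, while $s_*$ is a function of $x$.
With $\tilde\rho=-1/\rho$ we have
\begin{equation}\label{rho}
s_*=\frac\pi{4i}(\ttau-\tilde\rho),\qquad
\tilde\rho\sim4\pi i\,e^{\pi i\tau}\quad(\Im\tau\to\infty).
\end{equation}
Let $\Delta$ be the part of the upper half plane where $|\Re\tau|\le1$
and $|\tau\pm1|\ge1$. Its two boundary arcs are given by
$\Re\ttau=\pm\frac12$, $\Im\ttau\ge\frac12$.

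\begin{lem}\label{signs}
{\rm(i)} On the lines $\Re\tau=\pm1$ we have $\Im\rho<0$.

{\rm(ii)} On $\Delta$ we have $V\ne0$ and $\Re s_*>0$.

{\rm(iii)} On the two boundary arcs we have $|V|<1$ and $|2T|<1$.
\end{lem}

\begin{proof}
(i) Let $\theta(y)=\vt_3(iy)=\vt_4(\pm1+iy)$. Then
$\Im\rho=(2y\theta'+\theta)/2\theta'$. The denominator is negative. The
numerator is positive, since $\sqrt y\,\theta(y)=\theta(1/y)$ has
positive derivative.

(ii) Both $\Delta$ and its image under $\tau\mapsto\ttau$ lie in the
closure of the usual fundamental domain of $\Gamma(2)$. On that domain
the complete elliptic integrals
\[
\KK=\int_0^{\pi/2}\frac{d\phi}{\sqrt{1-k^2\sin^2\phi}},\qquad
\EE=\int_0^{\pi/2}\sqrt{1-k^2\sin^2\phi}\;d\phi,
\]
with $k=\vt_2^2/\vt_3^2$, satisfy the classical formulas
\[
\KK=\frac\pi2\vt_3^2,\qquad
\frac{\vt_2'}{\vt_2}=\frac i\pi\KK\EE,\qquad
\frac{\vt_4'}{\vt_4}=\frac i\pi\KK(\EE-\KK).
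\]
On the boundary one takes limits. Thus $1/s_*=8\KK\EE/\pi^2$, evaluated
at $\ttau$. The integrals show that $\KK$ and $\EE$ have positive real
part and that $\Im\KK\,\Im\EE\le0$. So $\Re(\KK\EE)>0$.

(iii) On the arcs $-e^{-\pi}\le x<0$. There $\varphi>1$, $\psi>0$ and
$\psi'>0$, so $V<1$. By (ii), $V>0$. Next, $\vt_3(\ttau)$ and
$\vt_4(\ttau)$ are complex conjugates, so $|k(\tau)|=1$. Evaluating now
at $\tau$, we get
\[
2T=\frac{\KK-\EE}{k\KK}=\frac{kJ_1}{J_1+J_2},
\]
where $J_1$ and $J_2$ are obtained by inserting $\sin^2\phi$ and
$\cos^2\phi$ in the integral $\KK$. They are nonzero and lie in the same
closed quadrant, so $|J_1|<|J_1+J_2|$.
\end{proof}

By (ii), each form $\tilde\omega_D(s_*)$ is holomorphic near $\Delta$.
Put
\[
g_D=-\int_{-1+i}^{1+i}\tilde\omega_D(s_*),
\]
along any path in $\Delta$. For $y_0>1/2$, let $\gamma'$ be the path on
which $\ttau$ follows the polygon with vertices $\frac12+\frac i2$,
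$\frac12+iy_0$, $-\frac12+iy_0$, $-\frac12+\frac i2$.

\begin{lem}\label{terms}
We have $g_D=\langle e_d(\lambda_D,s_*;A,V/2)\rangle_D$. For
$\Lambda>|KH|$,
\[
S_d+\sum_{|\lambda_D|<\Lambda}g_D
 =\sum_{D\ \mathrm{effective},\ \lambda_D<\Lambda}t_D .
\]
If $D$ is effective and $\lambda_D>0$, then $t_D=2g_D$.
\end{lem}

\begin{proof}
Integrate along $\gamma'$. The form $\tilde\omega_D(s_*)$ is a function
of $x$ times $d\ttau$. So the vertical sides cancel, and the horizontal
side gives the stated coefficient. In particular $g_D=0$ if $m_D<0$. For
$m_D\ge0$, the sum of $g_D$ and the term of $S_d$ indexed by $D$ is
\[
\Bigl\langle\partial^d\,e^{Vz^2/2-\lambda_DAz}
 \Bigl(\epsilon_D-\erf\frac{\lambda_DA-Vz}{\sqrt{2V}}\Bigr)\Bigr\rangle_D .
\]
Replacing $D$ by $K-D$ multiplies this by $(-1)^{d+1+cK}$, which is 1 by
\eqref{adm}. For effective $D$ it equals $t_D/2$, because
\[
\int_0^\infty e^{zt-(t+\lambda A)^2/2V}\frac{dt}{\sqrt{2\pi V}}
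 =\frac12e^{Vz^2/2-\lambda Az}
 \Bigl(1-\erf\frac{\lambda A-Vz}{\sqrt{2V}}\Bigr).\qedhere
\]
\end{proof}

We now prove the formula of theorem~\ref{thm2}. Fix $d\ge2r+4$, let
$\Lambda$ be large, and define $Y$ by $e^{\pi Y}=\Lambda^2$. Let
$\gamma_\Lambda$ be the polygon in the $\tau$-plane with vertices $-1+i$,
$-1+iY$, $1+iY$, $1+i$. In \eqref{master} we use this path, with
\[
w=\rho(\tau)\ \text{ on the sides},\qquad
w=-i\Lambda^2\ \text{ on the top}.
\]
Lemma~\ref{signs}(i) allows this choice. The difference
$\Phi(H^dp^r)-S_d-\sum_{|\lambda_D|<\Lambda}g_D$ is then the integral over
$\gamma_\Lambda$ of
\begin{equation}\label{three}
\sum_\xi\omega_\xi(s)
-\sum_{|\lambda_D|\ge\Lambda}\tilde\omega_D(\tilde s)
-\sum_{|\lambda_D|<\Lambda}
 \bigl(\tilde\omega_D(\tilde s)-\tilde\omega_D(s_*)\bigr).
\end{equation}

Write $f\lesssim g$ if $|f|\le Cg(\log\Lambda)^C$, with $C$ independent
of $\Lambda$, of $\tau$ and of the summation index. Forms are measured
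against $d\tau$. Put $\eta=\Lambda^{r+(3-d)/2}\le\Lambda^{-1/2}$. We show
that each of the three sums contributes $\lesssim\eta$. The length of
$\gamma_\Lambda$ is $\lesssim1$, and on it
\[
a,A\lesssim\Lambda^{1/2},\qquad V\lesssim\Lambda,\qquad
\nu,\tilde\nu\lesssim\Lambda^{r+3/2},\qquad \Im\ttau\ge1/(2Y).
\]

\emph{The first sum.} With $w=\rho$, each $\omega_\xi(s)$ is invariant
under $\tau\mapsto\tau+2$, by \eqref{adm}. So the two sides cancel. On
the top, integrate \eqref{ed} along $\sigma=\pi\tau/4i+u$ with
$u\ge\pi\Lambda^2/4$. Then $|\sigma|\ge u$ and
$T-a^2/4\sigma\lesssim\Lambda^{-1}$. With $\lambda=\xi H$,
\[
|e^{-\pi i\tau\xi^2/4-\lambda^2\sigma}|
 =e^{-\lambda^2u-\pi Y\|\xi\|^2/4}.
\]
Over this range of $u$ we have
\[
\int|\lambda|e^{-\lambda^2u}u^{-1/2}du\lesssim e^{-\lambda^2},\qquad
|a|\int e^{-\lambda^2u}u^{-3/2}du\lesssim\Lambda^{-1/2}e^{-\lambda^2}.
\]
So for either parity of $d$ we get
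$\omega_\xi(s)\lesssim\eta\,e^{-\lambda^2-\|\xi\|^2}$, and the sum is
$\lesssim\eta$.

\emph{The second sum.} Put $\lambda=\lambda_D$,
$\kappa=\sigma-\pi\ttau/4i$ and $\chi(W)=e^{-\pi\|W\|^2/8Y}$. We have
\[
|e^{-\pi i\ttau W^2/4-\lambda^2\sigma}|\le e^{-\lambda^2\Re\kappa}\chi(W),
\qquad
\frac V2-\frac{A^2}{4\sigma}=\frac{V(\sigma-s_*)}{2\sigma}.
\]
As long as $\Re\kappa\ge-O(\Lambda^{-2})$ we have $1/\sigma\lesssim1$.
The integrand of $\tilde\omega_D$ with respect to $d\sigma$ is then
\begin{equation}\label{bound}
\lesssim\eta\,\Lambda^d\,|\lambda|^{1-\iota}\,|\sigma-s_*|^N\,
 e^{-\lambda^2\Re\kappa}\,\chi(W).
\end{equation}
The sum of $\chi(W)$ over all $D$ with $\lambda_D$ in an interval of
length 1 is $O(Y^{(b-1)/2})$, uniformly in the interval. So it is
$\lesssim1$.

Integrate along $\sigma=\tilde s+u$, $u\ge0$. On the sides
$\sigma-s_*=u$ and $\Re\kappa\ge u$. On the top
$\kappa=u+\pi/(4\Lambda^2)$, and $\sigma-s_*=O(\kappa)$ by \eqref{rho}.
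In both cases \eqref{bound} gives
\begin{equation}\label{tail}
\tilde\omega_D(\tilde s)\lesssim\eta\,\Lambda^d|\lambda|^{-d-1}\chi(W)
\qquad(\lambda\ne0).
\end{equation}
The sum over $|\lambda|\ge\Lambda$ is therefore $\lesssim\eta$.

\emph{The third sum.} Its terms vanish on the sides. On the top they are
integrals over the segment from $\tilde s$ to $s_*$. This segment has
length $O(\Lambda^{-2})$, and on it $\kappa=O(\Lambda^{-2})$. For
$|\lambda|<\Lambda$, \eqref{bound} gives
\begin{equation}\label{head}
\tilde\omega_D(\tilde s)-\tilde\omega_D(s_*)
 \lesssim\eta\,\Lambda^{-1}\chi(W),
\end{equation}
and again the sum is $\lesssim\eta$.

So the integral of \eqref{three} tends to $0$ as $\Lambda\to\infty$, and
lemma~\ref{terms} gives the formula of theorem~\ref{thm2}. By
\eqref{tail} and \eqref{head}, the sum of $|g_D|$ over
$\Lambda/2\le|\lambda_D|<\Lambda$ is $\lesssim\eta$. Letting $\Lambda$
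run through the powers of 2 proves absolute convergence.

For $X=P$, condition \eqref{adm} forces $d-2r\equiv0$ or $1\pmod4$. So
$d<2r+4$ implies $d\le2r+1$. In that case the terms of the series do not
tend to $0$, by the next proposition. This completes the proof of
theorem~\ref{thm2}.

\begin{prop}\label{sharp}
Let $X=P$ and $D=kH$, and fix any $d,r\ge0$ satisfying \eqref{adm}. Put
$\beta=(d+2r+3)/4$. Then as $k\to\infty$,
\[
(-1)^{cD}t_D\sim\frac{d!}{4^r\,\Gamma(\beta+1)}\,(2\pi k)^{r+(1-d)/2}.
\]
\end{prop}

\begin{proof}
Put $\lambda=2k+3$ and compute $t_D=2g_D$ along $\gamma_\lambda$. There
$\lambda^2|s_*|\to\infty$ uniformly, so \eqref{ed} gives, uniformly,
\[
e^{-\pi i\ttau\lambda^2/4}\,e_d(\lambda,s_*;A,V/2)\sim
 \frac{d!}{\lambda^{d+1}\sqrt{\pi s_*}}\Bigl(\frac A{2s_*}\Bigr)^d
 e^{-\pi i\tilde\rho\lambda^2/4}.
\]
Define $h(\tau)$ by
\[
\frac1{\sqrt{\pi s_*}}\Bigl(\frac A{2s_*}\Bigr)^d\tilde\nu
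 =-4^{-r-1}\pi^{-d-1}e^{-\pi i\beta\tau}\,h(\tau)\,d\tau .
\]
Since $s_*\sim\pi\ttau/4i$ and $b=1$, we have $h\to1$ as
$\Im\tau\to\infty$. In particular $h$ is bounded for $|\Re\tau|\le1$,
$\Im\tau\ge1$.

The substitution $v=\pi^2\lambda^2e^{\pi i\tau}$ turns $\gamma_\lambda$
into a truncated Hankel contour, made of the circle $|v|=\pi^2$ and the
two sides of the negative axis. By \eqref{rho},
$e^{-\pi i\tilde\rho\lambda^2/4}$ tends to $e^v$ and is bounded on the
circle. By lemma~\ref{signs}(i) it is bounded by 1 on the negative axis.
As $\beta>0$, dominated convergence gives
\[
(-1)^{cD}t_D\sim4^{-r}d!\,(\pi\lambda)^{2\beta-d-1}\,
 \frac1{2\pi i}\int v^{-\beta-1}e^v\,dv ,
\]
and Hankel's formula finishes the proof.
\end{proof}

\section{The case of large $d$}
The estimates above are not uniform in $d$, so we return to
\eqref{master}. This time we use the path $\gamma'$, with a large fixed
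$y_0$. Put $x_0=e^{-2\pi y_0}$, $s_0=\pi y_0/2$ and
\[
B_d=\frac{d!}{2^NN!}=O\bigl(d^{1/2}(d/e)^{d/2}\bigr).
\]
Call a quantity \emph{negligible} if it is $O(B_de^{-\delta d})$ for some
$\delta>0$.

\begin{lem}\label{circle}
Let $g'_D=\langle e_d(\lambda_D,s_0;A,V/2)\rangle_D$. Then
$\Phi(H^dp^r)-S_d-\sum_Dg'_D$ is negligible. So is $g'_D-g_D$, for each
fixed $D$.
\end{lem}

\begin{proof}
In \eqref{ed}, integrate along the ray $\sigma\in[1,\infty)s$. Then
$T-a^2/4\sigma$ moves on the segment from $\widehat T$ to $T$. The
integral of the absolute value of the other factors is
$O(e^{-\lambda^2\Re s})$, uniformly in $\lambda$. The same holds for
$\tilde\omega_D$, with $V/2$ in place of $T$. Hence, for $(\tau,w)$ in a
compact set,
\[
\begin{aligned}
\sum_\xi|\omega_\xi(s)|&\le CB_d\max(|2\widehat T|,|2T|)^N,\\
\sum_D|\tilde\omega_D(\tilde s)|&\le CB_d\max(|2\widehat T|,|V|)^N .
\end{aligned}
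\]
Where $\Re\ttau=\pm\frac12$, take $w=-\tau$. Then $2\widehat T=T+V/2$ by
\eqref{inv}, so both sums are negligible by lemma~\ref{signs}(iii). Where
$\Im\ttau=y_0$, take $w=\bar\tau$. Then $\tilde s=s_0$, and
\[
2\widehat T=1-\frac1{\pi y_0}+O(x_0),\qquad
2T=V-\frac{2iA^2}{\pi\ttau}=1-\frac2{\pi y_0}+O(y_0^{-2}).
\]
So for large $y_0$ the sum over $\xi$ is negligible here too. The
integral of $-\tilde\omega_D(s_0)$ over this part of the path is $g'_D$.
This proves the first assertion.

For the second, work on $|x|=x_0$ and join $s_0$ to $s_*$ so that
$1/\sigma$ moves linearly. Then $V/2-A^2/4\sigma$ moves on the segment
from $\widehat T$ to $0$, and \eqref{ed} gives the claim.
\end{proof}

\begin{lem}\label{far}
If $y_0$ is large enough, then for each $\Lambda>0$ there is a $C$ with
\[
\sum_{|\lambda_D|\ge\Lambda}|g'_D|=O\bigl(d^CB_de^{-\Lambda\sqrt d}\bigr).
\]
\end{lem}

\begin{proof}
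Put $\lambda=|\lambda_D|$. We may assume $m_D\ge0$, and we have
$m_D\le(\lambda^2-K^2)/8$. Since $A$ and $V$ are $1+O(x)$, there is an
absolute constant $C_0$ with
\[
|V-A^2/2\sigma|\le e^{C_0|x|-1/(2\sigma)}
\qquad(\sigma\ge1,\ |x|\le e^{-\pi}).
\]
Cauchy's estimate on the circle of radius
$\varrho=\min(x_0,\lambda^2/N)$ gives
\[
|g'_D|\le CB_d\,\varrho^{-m_D}e^{C_0\lambda^2}
 \int_{s_0}^\infty\lambda\,e^{-\lambda^2\sigma-N/(2\sigma)}
 \frac{d\sigma}{\sqrt\sigma}.
\]
The integral is at most $\sqrt\pi\,e^{-\lambda^2s_0}$. It is also at most
the integral over $(0,\infty)$, which is $\sqrt\pi\,e^{-\lambda\sqrt{2N}}$.

If $\lambda^2\ge x_0N$, the first bound gives
\[
|g'_D|\le CB_d\,e^{(C_0-\pi y_0/4)\lambda^2}\le CB_d\,e^{-\lambda^2}
\]
for large $y_0$. The number of classes grows polynomially in $\lambda$,
so the sum of these terms is negligible.

If $\lambda^2<x_0N$, put $\mu=\lambda/\sqrt N<\sqrt{x_0}$. The second
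bound gives
\[
|g'_D|\le CB_d\,N^{|K^2|/8}\exp\Bigl(
 \lambda^2\bigl(C_0+\tfrac14\log\tfrac1\mu\bigr)-\lambda\sqrt{2N}\Bigr).
\]
For each of the finitely many $D$ with $\Lambda\le\lambda<2\Lambda$, this
is of the required size. For large $y_0$ we have
$\mu(C_0+\frac14\log\frac1\mu)\le1/\sqrt2$, so the exponent is at most
$-\frac12\lambda\sqrt{2N}$. Hence the sum over $\lambda\ge2\Lambda$ is of
the required size as well.
\end{proof}

Lemmas \ref{terms}, \ref{circle} and \ref{far} prove the expansion in
theorem~\ref{thm3}. It remains to find the size of a single term. Let
$I_d(\lambda)$ be the value of $G_d(\lambda)$ at $x=0$. Laplace's method
at $t=\sqrt d$ gives
\begin{equation}\label{laplace}
I_d(\lambda)\sim2^{-1/2}(d/e)^{d/2}e^{-\lambda\sqrt d-\lambda^2/4}.
\end{equation}
By Laplace inversion,
\[
G_d(\lambda)=\frac{d!}{2\pi i}\int_{1-i\infty}^{1+i\infty}
 e^{Vz^2/2-\lambda Az}\,\frac{dz}{z^{d+1}}.
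\]
Hence for $d\ge2m_D$,
\begin{equation}\label{poly}
t_D=2^{K^2+2}(-1)^{cD}\sum_{l=0}^{2m_D}p_{D,l}\,
 \frac{d!}{(d-l)!}\,I_{d-l}(\lambda_D),
\end{equation}
where the coefficients, which do not depend on $d$, are given by
\[
\sum_lp_{D,l}\,z^l=[x^{m_D}]\,A^3\psi^{K^2}U^r\,
 e^{(V-1)z^2/2-\lambda_D(A-1)z}.
\]
So $t_D=O\bigl(d^{m_D}I_d(\lambda_D)\bigr)$, and
$t_0=2^{K^2+2+r}I_d(-KH)$. Since $H$ is ample, $\lambda_D>-KH$ for every
effective $D\ne0$. By \eqref{laplace} the term $t_0$ dominates, and this
completes the proof of theorem~\ref{thm3}.

For theorem~\ref{thm1}, take $X=P$ and $c=r=0$. Then $K^2=9$, and the
effective classes are $D=kH$, with $m_D=k(k+3)/2$ and $\lambda_D=2k+3$.
The series is that of theorem~\ref{thm2}. The error term follows from
theorem~\ref{thm3} with $\Lambda=7$, since
$t_H/t_0=O(d^2e^{-2\sqrt d})$.

\section{An interpretation of the terms}
The number $m_D$ is the expected dimension of the linear system $|D|$. It
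is also half the dimension of the Seiberg--Witten moduli space with
determinant $2D-K$. If the integral $G_d(\lambda)$ is extended over the
whole real line, it becomes $\partial^de^{Vz^2/2-\lambda Az}$. Up to
normalization, $t_D$ then becomes the contribution which Moore and Witten
\cite{MW} attach to a Seiberg--Witten invariant equal to 1. So
theorem~\ref{thm2} can be read as a form of Witten's formula \cite{W} for
rational surfaces. Every effective class with $m_D\ge0$ acts as a basic
class, the Gaussian is cut off at $0$, and no $u$-plane integral is left
over.

On the plane, the $k$-th term belongs to the curves of degree $k$. For
lines, the polynomial in \eqref{poly} is
$32z^4-160z^3+416z^2-480z+228$. The following rounded values, which are
not used in the proofs, compare the first two terms with the numbers of
\cite{ELS}:
\[
\begin{array}{c|c|c|c}
d&t_0&t_H&q_d\\ \hline
17&2343&171&2540\\
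21&2.232\cdot10^5&9.22\cdot10^3&233208
\end{array}
\]

For surfaces other than $P$, we have not decided whether the range
$d\ge2r+4$ is optimal. On $P$, proposition~\ref{sharp} shows that for
each $n$ all but finitely many terms in theorem~\ref{thm1} are positive.
Are they all positive, and do they come from a decomposition of $M_n$
into pieces of these volumes?

\begin{thebibliography}{99}

\bibitem{EG} G.~Ellingsrud and L.~G\"ottsche,
\emph{Wall-crossing formulas, Bott residue formula and the Donaldson
invariants of rational surfaces}, Quart. J. Math. \textbf{49} (1998);
alg-geom/9506019.

\bibitem{ELS} G.~Ellingsrud, J.~Le Potier and S.~A.~Str{\o}mme,
\emph{Some Donaldson invariants of $\CC\PP^2$}, alg-geom/9504007.

\bibitem{G} L.~G\"ottsche,
\emph{Modular forms and Donaldson invariants for 4-manifolds with
$b_+=1$}, J. Amer. Math. Soc. \textbf{9} (1996); alg-geom/9506018.

\bibitem{GNY} L.~G\"ottsche, H.~Nakajima and K.~Yoshioka,
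\emph{Instanton counting and Donaldson invariants},
J. Differential Geom. \textbf{80} (2008); math/0606180.

\bibitem{GZ} L.~G\"ottsche and D.~Zagier,
\emph{Jacobi forms and the structure of Donaldson invariants for
4-manifolds with $b_+=1$}, Selecta Math. \textbf{4} (1998);
alg-geom/9612020.

\bibitem{GMO} M.~Griffin, A.~Malmendier and K.~Ono,
\emph{$SU(2)$-Donaldson invariants of the complex projective plane},
Forum Math. \textbf{27} (2015); arXiv:1209.2743.

\bibitem{KM} G.~Korpas and J.~Manschot,
\emph{Donaldson--Witten theory and indefinite theta functions},
J. High Energy Phys. (2017), no.~11.

\bibitem{KMMN} G.~Korpas, J.~Manschot, G.~W.~Moore and I.~Nidaiev,
\emph{Mocking the $u$-plane integral}, arXiv:1910.13410.

\bibitem{LT} J.~Le Potier and A.~Tikhomirov,
\emph{Sur le morphisme de Barth},
Ann. Sci. \'Ecole Norm. Sup. \textbf{34} (2001); math/0003016.

\bibitem{MO} A.~Malmendier and K.~Ono,
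\emph{$SO(3)$-Donaldson invariants of $\CC\PP^2$ and mock theta
functions}, Geom. Topol. \textbf{16} (2012); arXiv:0808.1442.

\bibitem{Mo} T.~Mochizuki,
\emph{Donaldson type invariants for algebraic surfaces},
Lecture Notes in Math. 1972, Springer, 2009.

\bibitem{MW} G.~Moore and E.~Witten,
\emph{Integration over the $u$-plane in Donaldson theory},
Adv. Theor. Math. Phys. \textbf{1} (1997); hep-th/9709193.

\bibitem{W} E.~Witten,
\emph{Monopoles and four-manifolds}, Math. Res. Lett. \textbf{1} (1994).

\bibitem{Z} S.~Zwegers,
\emph{Mock theta functions}, thesis, Utrecht, 2002; arXiv:0807.4834.

\end{thebibliography}

\end{document}
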